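\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ric}{ric}
\newcommand{\s}{\mathfrak s}
\newcommand{\g}{\mathfrak g}
\newcommand{\z}{\mathfrak z}
\newcommand{\q}{\mathfrak q}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{Homogeneous quotients of Ricci soliton solvmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jablonski reduced the Generalized Alekseevsky Conjecture to the simply-connected case by showing that an expanding homogeneous Ricci soliton covered by a solvable Lie group is simply-connected. We give a short proof which needs no structure theory of isometry groups. A non-trivial deck transformation would produce a closed geodesic of non-negative Ricci curvature, and the soliton equation forbids this. The same argument gives an explicit faithful representation of the isometry group of a solvsoliton.

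The original proof passes through a linearity theorem for isometry groups of admissible, almost completely solvable groups. We show by example that this theorem fails as stated, give a corrected version, and prove that these groups are nevertheless strongly solvable.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Generalized Alekseevsky Conjecture}

A Riemannian manifold $(M,g)$ is a Ricci soliton if
\begin{equation}\label{eqn: soliton}
	\ric = cg + \mathcal L_X g
\end{equation}
for a constant $c$ and a smooth vector field $X$. A left-invariant metric on a simply-connected solvable Lie group is a \emph{solvsoliton} if its Ricci operator is a multiple of the identity plus a derivation. The Generalized Alekseevsky Conjecture asserts that every connected homogeneous Ricci soliton with $c<0$ is isometric to a solvsoliton. Our purpose is to give a simple proof of the following theorem of Jablonski \cite[Theorem 1.1]{J2}.

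\begin{thm}\label{thm: main}
Let $M$ be a connected homogeneous Ricci soliton with $c<0$ whose universal Riemannian cover is a solvable Lie group $S$ with left-invariant metric. Then the covering $S\to M$ is an isometry, and $S$ may be chosen to be a solvsoliton.

Consequently, the Generalized Alekseevsky Conjecture follows from its simply-connected case.
\end{thm}

\begin{remark}
The assumption $c<0$ excludes only flat manifolds (Theorem \ref{thm: LJ}), and flat tori show that it is needed.
\end{remark}

The proof runs as follows. One may take $S$ to be completely solvable. Homogeneity of $M$ makes every deck transformation an isometry of bounded displacement. By computing its differential at one point, we see that such an isometry is translation by a central element $\exp U$. The curve $\exp(tU)$ then projects to a closed geodesic of $M$ along which $\ric\geq 0$. However, \eqref{eqn: soliton} says that the average of $\ric$ along a closed unit speed geodesic is $c$.

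In \cite{J2}, Theorem \ref{thm: main} is deduced from a result on isometry groups. Following that work, we call a Riemannian manifold \emph{strongly solvable} if each transitive Lie group of isometries has a transitive solvable subgroup. A Lie group is \emph{linear} if it has a faithful, continuous, finite-dimensional representation. We do not need this result for Theorem \ref{thm: main}, but our argument recovers it.

\begin{thm}[{\cite[Theorem 1.3]{J2}}]\label{thm: soliton linear}
A simply-connected solvable Lie group with a left-invariant Ricci soliton metric has linear isometry group and is strongly solvable.
\end{thm}

\subsection{Isometry groups of almost completely solvable groups}

A solvable Lie algebra $\s$ is \emph{almost completely solvable} if $\ad Y$ is nilpotent whenever all of its eigenvalues are purely imaginary. It is \emph{admissible} if its center $\z(\s)$ lies in $[\s,\s]$. The proofs of both theorems in \cite{J2} rest on the assertion that a simply-connected group with these two properties has linear isometry group for every left-invariant metric \cite[Theorems 1.8 and 5.1]{J2}. This assertion is false; Example \ref{ex: non-linear} is a five-dimensional counterexample. We prove the following in its place.

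\begin{thm}\label{thm: acs}
Let $S$ be a simply-connected, almost completely solvable Lie group with a left-invariant metric.
\begin{enumerate}
\item If $\z(\s)=0$, then the adjoint representation of $\Isom(S)$ is faithful.
\item In general, $\Isom(S)$ is linear if and only if a Levi subgroup of $\Isom(S)_0$ has finite center.
\item If $\s$ is admissible, then $S$ is strongly solvable.
\end{enumerate}
\end{thm}

Part (3) is \cite[Corollary 5.2]{J2}, which therefore remains true. We do not treat the description of isometry algebras by LR-decompositions in \cite[Section 6]{J2}, nor the results there on finite volume quotients.

\subsection{Earlier work}

The proof of Theorem \ref{thm: main} in \cite{J2} uses the Gordon--Wilson theory of standard position \cite{GW}, Mostow's theory of fully reducible subalgebras, the linearization theorems of Malcev and Goto, and a splitting theorem for solvsolitons. These serve to show that $M$ has a transitive solvable group of isometries. One then quotes the simple connectivity of non-flat Ricci soliton solvmanifolds \cite[Section 6]{J1}, whose proof again uses \cite{GW}. (For solvsoliton metrics on quotient groups, see also \cite[Remark 4.12]{L}.)

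The shortest route we know of in the literature replaces the first half of this argument by a theorem of Wolf \cite{W2}, which says that bounded isometries of exponential solvable groups are central translations. Nikonorov and Xu found a gap in its proof, and the corrected proof \cite{W3} appeals to a result of Moskowitz. Our Proposition \ref{prop: bounded} is the completely solvable case of Wolf's theorem, and from \cite{W2} we also take the idea that a bounded unipotent orbit is a point. The proof is different: we finish at a single tangent space and use nothing beyond Lie's theorem. The second half, \cite[Section 6]{J1}, is replaced by the few lines of Proposition \ref{prop: soliton}.

The Alekseevsky conjecture itself has since been proven by B\"ohm and Lafuente \cite{BL}, and again by Martinez Wagner \cite{MW}. These are much deeper results and we make no use of them. The only fact about solitons that we quote is Theorem \ref{thm: LJ}. It concerns simply-connected spaces only, and it is also a starting point of \cite{J2}.

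\subsection{Organization of the paper}
Section \ref{sec: prereq} collects prerequisites. Sections \ref{sec: bounded} and \ref{sec: solitons} contain the entire proof of Theorem \ref{thm: main}, along with the linearity claim of Theorem \ref{thm: soliton linear}. Strong solvability is treated in Section \ref{sec: strongly}. Theorem \ref{thm: acs} and the counterexample are in Section \ref{sec: acs}. Statement numbers for \cite{J2} refer to the arXiv version dated March 6, 2014.

\section{Prerequisites}\label{sec: prereq}

Throughout, $S$ is a simply-connected solvable Lie group with left-invariant metric $g$ and distance $d$. We write $G=\Isom(S)$, with identity component $G_0$ and Lie algebra $\g$. We identify $S$ with the subgroup of left translations and $\g$ with the space of Killing fields. The action of $G$ is proper, and $G$ has finitely many components. The commutator subgroup $S'=(S,S)$ is closed, it equals $\exp[\s,\s]$, and $S/S'$ is a vector group. We use three elementary facts.

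\begin{enumerate}
\item[(a)] Elements of $[\s,\s]$ act nilpotently in every finite-dimensional representation of $\s$, in particular on $\g$. This follows from Lie's theorem.
\item[(b)] An isometry $\varphi$ commuting with $S$ is a right translation, since $\varphi(x)=x\,\varphi(e)$.
\item[(c)] An isometry $\varphi$ commuting with a transitive group of isometries has constant displacement $d(x,\varphi(x))$, since $d(hx,\varphi(hx))=d(x,\varphi(x))$ for $h$ in that group (cf.\ \cite{W1}).
\end{enumerate}

The group $S$ is \emph{completely solvable} if every $\ad Y$, $Y\in\s$, has only real eigenvalues. In this case $\exp:\s\to S$ is a diffeomorphism, and so the eigenvalues of $\Ad(x)$ on $\s$ are positive for all $x\in S$. The following is the simply-connected case of \cite[Theorem 1.1]{J1}; see Section 5 of that work and \cite[Proposition 4.6, Corollary 4.10]{L}.

\begin{thm}[Lauret, Jablonski]\label{thm: LJ}
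Suppose that a left-invariant metric on a simply-connected solvable Lie group satisfies \eqref{eqn: soliton}. Then it is isometric to a solvsoliton on a simply-connected, completely solvable group. If $c\geq 0$, it is flat.
\end{thm}

\section{Bounded isometries}\label{sec: bounded}

An isometry is called \emph{bounded} if its displacement is a bounded function.

\begin{prop}\label{prop: bounded}
If $S$ is completely solvable, then every bounded isometry $\gamma$ of $S$ is translation by $\exp U$ for some $U\in\z(\s)$.
\end{prop}

\begin{proof}
Let $\delta$ bound the displacement of $\gamma$. Every conjugate of $\gamma$ also has displacement at most $\delta$. By properness, the conjugacy class of $\gamma$ is relatively compact in $G$.

\smallskip
\noindent\textbf{Step 1.} \emph{$\gamma$ commutes with $S'$.} Take $Y\in[\s,\s]$. The curve $e^{t\ad Y}\Ad(\gamma)e^{-t\ad Y}$ in $\operatorname{End}(\g)$ is bounded, and it is polynomial by (a). Hence it is constant. Thus $\Ad(\gamma)$ commutes with $\ad Y$, which means that $W=\Ad(\gamma)Y-Y$ is central in $\g$. It follows that
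$$\exp(tW)=\exp(-tY)\,\gamma\,\exp(tY)\,\gamma^{-1},$$
and this isometry has displacement at most $2\delta$ for all $t$. By (b), the maps $\exp(tW)$ are the right translations by a one-parameter subgroup of $S$. This subgroup stays within distance $2\delta$ of $e$, so it is trivial. Hence $\gamma$ commutes with $\exp(tY)$.

\smallskip
\noindent\textbf{Step 2.} \emph{$\gamma$ is a left translation.} Put $a=\gamma(e)$ and $k(x)=a^{-1}\gamma(x)$. Then $k$ is an isometry fixing $e$, so $dk_e$ is an orthogonal map of $\s$. We compute its eigenvalues.

For $y\in S'$, Step 1 gives $k(y)=a^{-1}ya$. So $dk_e$ equals $\Ad(a^{-1})$ on $[\s,\s]$, and its eigenvalues there are positive.

The projection $S\to S/S'$ is a Riemannian submersion onto a Euclidean space. By Step 1, $\gamma$ permutes its fibers, and so induces an isometry of $S/S'$ with displacement at most $\delta$. Left translation by $a^{-1}$ induces a translation. Therefore $k$ induces a bounded Euclidean isometry fixing the origin, which must be the identity. So $dk_e$ acts trivially on $\s/[\s,\s]$.

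An orthogonal map with only positive eigenvalues is the identity. Thus $dk_e=Id$, whence $k$ is the identity and $\gamma$ is left translation by $a$.

\smallskip
\noindent\textbf{Step 3.} \emph{$a$ is central.} Write $a=\exp U$. For $x\in S$ we have $d(e,x^{-1}ax)=d(x,ax)\leq\delta$. As $\exp$ is a diffeomorphism, $\Ad(S)U$ is bounded. In particular, $e^{t\ad Y}U$ is a bounded function of $t\in\R$ for each $Y\in\s$. Its components in the generalized eigenspaces of $\ad Y$ are polynomials multiplied by real exponentials, so it is constant. Hence $[Y,U]=0$.
\end{proof}

\section{Applications to homogeneous Ricci solitons}\label{sec: solitons}

\begin{prop}\label{prop: soliton}
Let $S$ be completely solvable and satisfy \eqref{eqn: soliton} with $c<0$. A bounded isometry $\gamma$ which preserves $X$ is the identity.
\end{prop}

\begin{proof}
By Proposition \ref{prop: bounded}, $\gamma=\exp U$ with $U\in\z(\s)$. Being central, the Killing field $U$ is left-invariant and so has constant length. The Killing equation and Bochner's formula give
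$$\nabla_UU=-\tfrac12\operatorname{grad}|U|^2=0,\qquad \ric(U,U)=|\nabla U|^2-\tfrac12\Delta|U|^2\geq 0$$
(cf.\ \cite[Corollary 1.3]{Mi}). Let $h(t)$ be the value of $g(X,U)$ at $\exp(tU)$. Then
$$2h'=2g(\nabla_UX,U)=(\mathcal L_Xg)(U,U)=\ric(U,U)-c|U|^2\geq -c|U|^2 .$$
Since $\gamma$ preserves $g$, $X$ and $U$, we have $h(1)=h(0)$. As $c<0$, this forces $U=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Lift $X$ to $S$, so that \eqref{eqn: soliton} holds on $S$. By Theorem \ref{thm: LJ}, we may assume that $S$ is a completely solvable solvsoliton. Let $\gamma$ be a deck transformation. It preserves $X$, and it preserves the lift of every Killing field of $M$. As $M$ is homogeneous, these lifts span each tangent space of $S$. Their flows therefore generate a transitive group of isometries which commutes with $\gamma$. By (c), $\gamma$ is bounded, and by Proposition \ref{prop: soliton} it is the identity.

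For the last claim, the universal cover of a homogeneous Ricci soliton with $c<0$ is again such a soliton. If the conjecture holds for the cover, then the first claim applies.
\end{proof}

\begin{proof}[Proof of linearity in Theorem \ref{thm: soliton linear}]
Euclidean space satisfies \eqref{eqn: soliton} for every $c$. So by Theorem \ref{thm: LJ} we may assume that $S$ is completely solvable and $c<0$. Consider the finite-dimensional space of vector fields
$$V=\g+\R X .$$
Every $\varphi\in G$ preserves $\mathcal L_Xg=\ric-cg$, so $\varphi_*X-X$ is a Killing field. Thus $G$ acts on $V$ by push-forward. An isometry acting trivially on $V$ preserves $X$ and commutes with $S$. It is bounded by (c), and so is the identity by Proposition \ref{prop: soliton}. Hence $V$ is a faithful representation of $G$.
\end{proof}

\section{Strongly solvable spaces}\label{sec: strongly}

Taking $Z$ trivial in the next proposition finishes the proof of Theorem \ref{thm: soliton linear}. That case is \cite[Proposition 4.4]{J2}, and the first part of our proof adapts the argument given there. Non-trivial $Z$ is needed only for Theorem \ref{thm: acs}.

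We use the following consequence of the Cartan--Iwasawa--Malcev theorem \cite[Chapter XV]{Ho}. If a connected Lie group acts transitively, with compact isotropy $K$, on a contractible manifold, then each compact subgroup has a fixed point. Indeed, let $K'\supset K$ be a maximal compact subgroup. The manifold is homotopy equivalent to the closed manifold $K'/K$, so $K=K'$, and every compact subgroup is conjugate into $K$.

\begin{prop}\label{prop: strongly}
Suppose that $Z\subset S'$ is a closed connected subgroup, central in $G_0$, such that $G_0/Z$ is linear. Then $S$ is strongly solvable.
\end{prop}

\begin{proof}
Let $H$ be a transitive Lie group of isometries, which we may take to be connected. Choose a Levi decomposition $H=RL$, with $R$ the radical, and an Iwasawa decomposition $L=ANC$, where $C$ includes the compact factors of $L$. Then $B=RAN$ is solvable and $H=BC$. We show that $B$ is transitive.

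A connected, linear, semi-simple group has finite center, so the image of $C$ in $G_0/Z$ is compact. The group $G_0/Z$ acts transitively, with compact isotropy, on the contractible manifold $S/Z$. Hence $C$ fixes a point of $S/Z$; that is, $Cp\subset Zp$ for some $p\in S$. Now $S=Hp\subset BZp$, so $Q=BZ$ is transitive. If $Z$ is trivial, we are done.

In general, let $\q=\mathfrak b+\z$ be the Lie algebra of $Q$ and $\q_p$ its isotropy algebra at $p$. If $\mathfrak b+\q_p=\q$, then $B$ has an open orbit. As $B$ is normal in $Q$, all of its orbits are then open, and $B$ is transitive.

Suppose instead that some $\lambda\in\q^*\setminus\{0\}$ vanishes on $\mathfrak b+\q_p$. It vanishes on $[\q,\q]\subset\mathfrak b$, so it is $\Ad(Q)$-invariant. It therefore defines a $Q$-invariant $1$-form $\omega$ on $S$, with $\omega(W)\equiv\lambda(W)$ for all Killing fields $W\in\q$. This form has constant length, and it is closed because $\lambda([\q,\q])=0$. Thus $\omega=df$ for a Lipschitz function $f$. Choose $W\in\z$ with $\lambda(W)=1$ and put $z=\exp W$. Then $f(xz)=f(zx)=f(x)+1$ for all $x\in S$.

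Solvable groups are amenable, so there is a right-invariant mean $m$ on the bounded functions on $S$. Since $d(x,xy)=d(e,y)$, we may define
$$\chi(y)=m\big(x\mapsto f(xy)-f(x)\big).$$
Right invariance makes $\chi:S\to\R$ a homomorphism. But $\chi(z)=1$ and $z\in S'$, a contradiction.
\end{proof}

\section{Almost completely solvable groups}\label{sec: acs}

\subsection{Proof of Theorem \ref{thm: acs}}

\begin{lemma}\label{lemma: centralizer}
If $S$ is almost completely solvable, then every isometry commuting with $S$ lies in the vector group $\exp\z(\s)$.
\end{lemma}

\begin{proof}
By (b), the isometry is right translation by some $a\in S$, and so $\Ad(a)$ is orthogonal on $\s$. Write $a=\exp(Y)y$ with $y\in S'$. By Lie's theorem, $\Ad(a)$ and $e^{\ad Y}$ have the same eigenvalues. Hence those of $\ad Y$ are purely imaginary, and $\ad Y$ is nilpotent. So $a$ lies in the nilradical of $S$, and $a=\exp U$ with $\ad U$ nilpotent. Now $\Ad(a)$ is both unipotent and orthogonal, which gives $\ad U=0$.
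\end{proof}

Let $Z$ be the kernel of $\Ad:G\to GL(\g)$. By the lemma, $Z\subset\exp\z(\s)$, and this proves (1). It also shows that $Z$ is the center of $G_0$ and has no non-trivial compact subgroup.

For (2), let $L$ be a Levi subgroup of $G_0$. If $G$ is linear, then $L$ has finite center. Conversely, if $L$ has finite center, then $L\cap Z$ is finite, hence trivial, and $L$ is linear. We now apply the criterion of \cite{Na}: a connected Lie group with Lie algebra $\g$ is linear if and only if a Levi subgroup is linear and $\operatorname{rad}[\g,\g]\cap\z(\g)\cap\mathfrak t=0$, where $\mathfrak t$ is tangent to a maximal compact torus $T$ of the radical. Here $Z\cap T$ is trivial, so $\z(\g)\cap\mathfrak t=0$ and $G_0$ is linear. Inducing a faithful representation from the finite index subgroup $G_0$ shows that $G$ is linear.

For (3), take $\exp U\in Z$ with $U\in\z(\s)\subset[\s,\s]$. By (a), $\ad U$ is nilpotent on $\g$, so $e^{\ad U}=Id$ implies $U\in\z(\g)$. Hence $Z$ is connected and contained in $S'$. The group $G_0/Z$ is linear via $\Ad$, and Proposition \ref{prop: strongly} applies. \qed

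\subsection{A non-linear isometry group}

\begin{example}\label{ex: non-linear}
Let $S$ be the product of the identity component of the affine group of $\R$ with the three-dimensional Heisenberg group. Then $S$ is completely solvable and admissible, and it has a left-invariant metric whose isometry group is not linear.
\end{example}

\begin{proof}
The first two properties are clear, as $\z(\s)$ is the commutator of the Heisenberg factor. On $\{(x,y,u,v,\theta)\in\R^5 : y>0\}$ consider the metric
$$g=\frac{dx^2+dy^2}{y^2}+du^2+dv^2+\Big(d\theta+\frac{dx}{y}+u\,dv\Big)^2 .$$
The group $S$ acts simply transitively, by the isometries
$$(x,y,u,v,\theta)\mapsto(ax+b,\ ay,\ u+p,\ v+q,\ \theta-pv+r),\qquad a>0,\quad b,p,q,r\in\R .$$
Put $w=x+iy$. The universal cover $\widetilde{SL_2\R}$ acts, fixing $u$ and $v$, by
$$w\mapsto\frac{\alpha w+\beta}{\kappa w+\mu},\qquad \theta\mapsto\theta-2\arg(\kappa w+\mu).$$
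The M\"obius transformation changes $dx/y$ by $2\,d\arg(\kappa w+\mu)$, so this action is isometric. A generator of the infinite cyclic center translates $\theta$ by $\pm2\pi$, so the action is effective. Thus $\Isom(S)$ contains the non-linear group $\widetilde{SL_2\R}$.
\end{proof}

Metrics of this type occur in the classification of naturally reductive five-manifolds \cite{KV}. Related non-linear isometry groups appear in work of Gordon and Jablonski \cite[Section 3]{GJ}.

\begin{remark}
The step of \cite[Section 5]{J2} which fails here is the existence of a representation of $G_0$ with discrete kernel, taken from \cite[Proposition 2.9]{J2}. Any finite-dimensional representation is trivial on a finite index subgroup of the center of $\widetilde{SL_2\R}$, and so on some non-zero translation in $\theta$. Since $\partial_\theta\in[\s,\s]$ acts nilpotently, the representation is trivial on all translations in $\theta$.
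\end{remark}

\begin{remark}
It is also asserted in \cite[Theorem 1.8]{J2} that $\Isom(S)$ can be built from the metric Lie algebra. In a weak sense this holds for every simply-connected Lie group with left-invariant metric. The isotropy group at $e$ consists of the orthogonal maps of $\s$ preserving the curvature tensor and all of its covariant derivatives \cite[Chapter VI, Section 7]{KN}, and these tensors are computed from the bracket and the inner product.
\end{remark}

\end{document}
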